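\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\title{Vector Fields within a Cobordism Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stong's conjecture predicts that a closed $n$-manifold is cobordant to one with $k$ independent vector fields whenever its Stiefel--Whitney numbers divisible by any of $w_{n-k+1},\ldots,w_n$ vanish. We show that this is false for $k=491$, and for a set of integers $k$ of positive density, in arbitrarily large dimensions $n$. For most of these $k$ the number of additional obstructions grows faster than any power of $k$. The counterexamples are projective bundles over products of real projective spaces.
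\end{abstract}

\maketitle

\section{Introduction}

A basic question about a smooth manifold is how many pointwise linearly independent vector fields it carries. This is difficult even for spheres, and in general it has been answered only for a few fields (see \cite{thomas}). One may hope for a simpler answer if the manifold is allowed to vary in its unoriented cobordism class, since that class is determined by Stiefel--Whitney numbers.

Let $\N_n$ be the unoriented cobordism group of closed smooth $n$-manifolds, and let $1\leq k\leq n$. Consider two subgroups of $\N_n$:
\begin{itemize}
\item $\cV_{n,k}$ consists of the classes containing a manifold whose tangent bundle is stably isomorphic to a bundle of rank $n-k$;
\item $\cA_{n,k}$ consists of the classes for which every Stiefel--Whitney number divisible by some $w_i$ with $i>n-k$ is zero.
\end{itemize}
A manifold with $k$ independent vector fields represents a class in $\cV_{n,k}$, and clearly $\cV_{n,k}\subseteq\cA_{n,k}$. Does every class in $\cA_{n,k}$ contain a manifold with $k$ independent vector fields?

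The question goes back to Stong \cite{stong73,stong74}, and we refer to the affirmative answer as \emph{Stong's conjecture}. It grew out of the problem of fibring within a cobordism class, which was solved over $S^1$ by Conner and Floyd \cite{cf} and over $S^2$ by Brown \cite{brown}. Koschorke \cite{koschorke} studied it by his singularity method and obtained positive results for small $k$. B\"okstedt, Dupont and Svane \cite{bds} placed the cobordism obstruction to $k$ vector fields in the homotopy of a quotient of Madsen--Tillmann spectra and made calculations for small $k$, and Nguyen \cite{nguyen} has studied the complex analogue. The purpose of this paper is to show that the conjecture fails, and that it does so for a positive proportion of all $k$, however large $n$ is in comparison with $k$.

The proof passes from geometry to stable homotopy theory. Let $V=(\Z/2)^h$. Using Stiefel--Whitney numbers we define a homomorphism $\Theta\colon\N_n\to H_k(BV;\F)$ which sends $\cV_{n,k}$ into the image of the stable Hurewicz map. We then find a copy of the Steinberg module of $GL_h(\F)$ in $H_k(BV;\F)$ which meets the Hurewicz image trivially but meets $\Theta(\cA_{n,k})$ nontrivially.

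The restriction on the Hurewicz image follows a strategy of Minami \cite{minami}, who played Adams operations against the orders of elements in the Brown--Peterson homology of $BV$, building on work of Johnson and Wilson \cite{jw}. The divisibility hypothesis in Minami's theorem depends on $h$. To obtain positive density we need one that does not, and this is achieved by working in the Steinberg summand, as in Mitchell's proof of the Conner--Floyd conjecture \cite{mitchell}. The homology classes we use are among those studied by Crabb and Hubbuck \cite{ch}. A different connection between Steinberg summands and Madsen--Tillmann spectra was found by Kashiwabara and Zare \cite{kz}.

\subsection*{Assumptions}
Let $K$ be a positive multiple of $16$, with binary expansion
\[
K=q_1+\cdots+q_h,\qquad q_1<\cdots<q_h\ \text{powers of }2 .
\]
Suppose that $h\in\{5,6\}$ or $h\geq30$. Put $k=K-h$ and let $B$ be the $k$-manifold
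\begin{equation}\label{eq:B}
B=\R P^{q_1-1}\times\cdots\times\R P^{q_h-1}.
\end{equation}
Finally, let $n\geq K$, and suppose that at least one of $n$ and $h$ is even.

\begin{mainthm}
Let $K$, $h$, $k$ and $n$ satisfy the Assumptions. Then there is a sum $\xi$ of $n-k+1$ real line bundles over $B$ whose projectivisation $M=P(\xi)$ is a closed $n$-manifold such that:
\begin{itemize}
\item[(i)] $w_i(M)=0$ for all $i>n-k$;
\item[(ii)] $[M]\notin\cV_{n,k}$, so no manifold cobordant to $M$ has $k$ independent vector fields;
\item[(iii)] $M$ is orientable if $n$ is odd.
\end{itemize}
Further, if $h\geq30$ then
\[
\dim_{\F}\big(\cA_{n,k}/\cV_{n,k}\big)\geq\frac{2^{\binom h2-1}}{(h+2)!}.
\]
\end{mainthm}

The smallest case is $K=496$, which gives $k=491$. The integers $k$ covered by the Main Theorem have natural density $1/16$. We do not determine the least $k$ for which the conjecture fails.

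Section~\ref{sec:prelim} collects facts about flag bundles and the Steinberg module. Section~\ref{sec:theta} defines $\Theta$ and evaluates it on manifolds with vector fields and on projective bundles. Section~\ref{sec:BP} describes the Brown--Peterson homology of the Steinberg summand, and Section~\ref{sec:nonspherical} uses this to restrict the Hurewicz image. These are combined to prove the Main Theorem in Section~\ref{sec:proof}, and Section~\ref{sec:applications} gives applications. Throughout, manifolds are smooth, and ordinary homology and cohomology have coefficients in $\F$ unless otherwise indicated.

\section{Flag Bundles and the Steinberg Module}\label{sec:prelim}

This section fixes notation and proves two preliminary lemmas. For $h\geq1$ let $V=(\Z/2)^h$, so that $BV=(\R P^\infty)^h$ and $H^*(BV)=\F[t_1,\ldots,t_h]$. The group $G=\mathrm{Aut}(V)=GL_h(\F)$ acts on the left on $BV$, and hence on its homology.

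\subsection{Flag Bundles}
Let $E$ be a real vector bundle of rank $d$ over a closed manifold $X$. For $1\leq r\leq d$, let $\pi\colon F_r(E)\to X$ be the bundle of flags $E_1\subset\cdots\subset E_r$ in the fibres of $E$, where $\dim E_i=i$. Thus $F_1(E)=P(E)$. Let $T_\pi$ be the tangent bundle along the fibres, let $e(T_\pi)$ be its top Stiefel--Whitney class, and let $\pi_!$ denote integration along the fibres. If $r=h$, the line bundles $E_i/E_{i-1}$, with $E_0=0$, are classified by a map $\phi\colon F_h(E)\to BV$.

For $d\geq h$ and $g\in\F[t_1,\ldots,t_h]$, consider
\[
\sum g(x_{j_1},\ldots,x_{j_h})\in\F[x_1,\ldots,x_d],
\]
where the sum is over all sequences of $h$ distinct elements of $\{1,\ldots,d\}$. This is symmetric, so it is a polynomial $g^\sharp$ in the elementary symmetric functions. Substituting $w_1(E),\ldots,w_d(E)$ for these defines a characteristic class $g^\sharp(E)$. The following is a standard formula for the Becker--Gottlieb transfer \cite{bg}.

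\begin{lem}\label{lem:flag}
With notation as above:
\begin{itemize}
\item[(i)] if $E=L_1\oplus\cdots\oplus L_d$ is a sum of line bundles and $c\in H^*(F_r(E))$, then
\[
\pi_!\big(e(T_\pi)\,c\big)=\sum_J s_J^*(c),
\]
where $J=(j_1,\ldots,j_r)$ runs over sequences of distinct indices and $s_J$ is the section given by $E_i=L_{j_1}\oplus\cdots\oplus L_{j_i}$;
\item[(ii)] if $r=h$ and $E$ is arbitrary, then $\pi_!\big(e(T_\pi)\,\phi^*g\big)=g^\sharp(E)$.
\end{itemize}
\end{lem}

\begin{proof}
\textit{Part (i):} Let $\tau\in\R$ act on $L_j$ as multiplication by $e^{j\tau}$. The resulting flow on $F_r(E)$ is generated by a section of $T_\pi$. This section vanishes exactly on the images of the $s_J$. There its derivative along the fibre has eigenvalues of the form $j-j'$ with $j\neq j'$, so it is transverse to the zero section. Hence $e(T_\pi)$ is Poincar\'e dual to the disjoint union of the images of the $s_J$, and the formula follows.

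\textit{Part (ii):} Both sides are natural in $X$, so by the splitting principle we may assume that $E$ is a sum of line bundles. Now apply (i).
\end{proof}

\subsection{The Steinberg Module}\label{subsec:St}
Let $W\subset G$ be the subgroup permuting the $t_i$. Let $U\subset G$ be the Sylow $2$-subgroup consisting of the elements which add to each $t_i$ a linear combination of $t_1,\ldots,t_{i-1}$. Put
\[
\overline U=\sum_{u\in U}u,\qquad
\varepsilon=\frac1{[G:U]}\Big(\sum_{w\in W}\mathrm{sgn}(w)\,w\Big)\overline U\ \in\Z_{(2)}[G].
\]
By \cite{steinberg}, $\varepsilon$ is an idempotent and the \emph{Steinberg module} $\St=\F[G]\varepsilon$ is simple and projective. The character $\chi$ of $\Z_{(2)}[G]\varepsilon$ vanishes on elements of even order. If $\sigma\in G$ has odd order then its centraliser has the form $\prod_i GL_{m_i}(\mathbb F_{2^{f_i}})$, with one factor for each isotypic component of $V$, and by \cite[Theorem 6.5.9]{carter},
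\begin{equation}\label{eq:character}
\chi(\sigma)=(-1)^{h-\sum_i m_i}\prod_i2^{f_i\binom{m_i}2}.
\end{equation}

Now suppose that $h\geq5$. Define subsets of $H^1(BV)$ by
\[
A_{h+1}=\{0,t_1,\ldots,t_h\}
\quad\text{and, if $h$ is even,}\quad
A_{h+2}=A_{h+1}\cup\{t_1+\cdots+t_h\}.
\]
The first is an affine basis. The only affine relation in the second is that the sum of all its elements is zero. So for $m=h+1$, and for $m=h+2$ when $h$ is even, each permutation of $A_m$ extends uniquely to an affine automorphism of $H^1(BV)$. Let $\Gamma_m\subset G$ be the subgroup inducing the linear parts of these automorphisms. The permutations with trivial linear part form a normal $2$-subgroup of the symmetric group $\Sigma_m$, which is trivial as $m\geq5$. Thus $\Gamma_m\cong\Sigma_m$. Let $N_m\in\F[G]$ be the sum of the elements of $\Gamma_m$.

\begin{lem}\label{lem:norm}
If $h\in\{5,6\}$ or $h\geq30$ then $N_m\St\neq0$. If $h\geq30$ then
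\[
\dim N_m\St\geq 2^{\binom h2-1}/m!.
\]
\end{lem}

\begin{proof}
Let $P$ be a finitely generated projective $\Z_{(2)}[\Gamma_m]$-module. Then $N_m(P/2)$ is the full space of invariants in $P/2$, and it is isomorphic to $P^{\Gamma_m}/2$. Indeed, this is clear for free modules and it passes to summands. Therefore
\begin{equation}\label{eq:dim}
\dim N_m\St=\dim\St^{\Gamma_m}=\frac1{m!}\sum_{\sigma\in\Gamma_m}\chi(\sigma).
\end{equation}
Summing the elements of a subset of $A_m$ of even size shows that $H^1(BV)$ is obtained from the permutation module $\F^m$ by removing one or two trivial composition factors. So the isotypic components of an element of odd order can be read off from its cycle type.

For $(h,m)=(5,6)$ and $(6,8)$, formula (\ref{eq:character}) gives the following values.
\[
\begin{array}{c|cccc}
\text{type}&1&(3)&(3,3)&(5)\\\hline
\text{number}&1&40&40&144\\
\chi&2^{10}&-8&4&-1
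\end{array}
\]
\[
\begin{array}{c|cccccc}
\text{type}&1&(3)&(3,3)&(5)&(5,3)&(7)\\\hline
\text{number}&1&112&1120&1344&2688&5760\\
\chi&2^{15}&-64&8&-2&1&1
\end{array}
\]
The sums are $720=6!$ and $40320=8!$, so (\ref{eq:dim}) equals $1$ in both cases. The case $(h,m)=(6,7)$ follows since $\Gamma_7\subset\Gamma_8$.

Now let $h\geq30$. If $\sigma$ has odd order then it has $m-2i$ cycles for some $i$, counting fixed points. It is a product of $i$ three-cycles, so there are at most $(m^3/3)^i$ such elements. Its fixed space has dimension $h-2i$, so $2i\leq h$. The other isotypic components have total dimension $2i$, and each has multiplicity at most $i$. Hence (\ref{eq:character}) gives
\[
|\chi(\sigma)|\leq2^{\binom{h-2i}2+i(i-1)}=2^{\binom h2-2hi+3i^2}\leq2^{\binom h2-hi/2}.
\]
As $h\geq30$ we have $m^3\leq(h+2)^3\leq2^{h/2}$. The elements $\sigma\neq1$ therefore contribute at most $2^{\binom h2}\sum_{i\geq1}3^{-i}=2^{\binom h2-1}$ in absolute value to the sum in (\ref{eq:dim}), while $\chi(1)=2^{\binom h2}$.
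\end{proof}

\section{Properties of the Homomorphism $\Theta$}\label{sec:theta}

In this section we define the cobordism invariant that detects the counterexamples. Fix $n$ and $k$, put $d=n-k$, and suppose that $d\geq h$. For an $n$-manifold $M$, let $g^\sharp(M)$ be the result of substituting $w_1(M),\ldots,w_d(M)$ in $g^\sharp$.

\begin{defn}
Define $\Theta\colon\N_n\to H_k(BV)$ by
\[
\langle g,\Theta[M]\rangle=\langle w_d(M)\,g^\sharp(M),[M]\rangle\qquad\text{for all }g\in H^k(BV).
\]
\end{defn}

The right side is a sum of Stiefel--Whitney numbers and is linear in $g$, so $\Theta$ is a well defined homomorphism. Let $\cS_k\subseteq H_k(BV)$ be the image of the Hurewicz map $\pi_k^S(BV_+)\to H_k(BV)$. Its elements will be called \emph{spherical}. Note that $\cS_k$ is a $G$-submodule. By the Pontryagin--Thom construction, it consists of the classes represented by maps from closed stably parallelisable manifolds.

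\begin{prop}\label{prop:spherical}
There is an inclusion $\Theta(\cV_{n,k})\subseteq\cS_k$.
\end{prop}

\begin{proof}
Suppose that $TM$ is stably isomorphic to a bundle $E$ of rank $d$. Consider the flag bundle $\pi\colon F=F_h(E)\to M$, and let $Z\subset F$ be the zero set of a section of $\pi^*E\oplus T_\pi$ transverse to the zero section. Then $Z$ is a closed $k$-manifold, and over $Z$ there are isomorphisms
\[
TZ\oplus\pi^*E\oplus T_\pi\cong TF\cong\pi^*TM\oplus T_\pi .
\]
Thus $Z$ is stably parallelisable. It is Poincar\'e dual to $\pi^*w_d(E)\,e(T_\pi)$, so Lemma~\ref{lem:flag}(ii) gives
\[
\langle g,\phi_*[Z]\rangle=\langle\pi^*w_d(E)\,e(T_\pi)\,\phi^*g,[F]\rangle=\langle w_d(E)\,g^\sharp(E),[M]\rangle .
\]
As $w(E)=w(M)$, we obtain $\Theta[M]=\phi_*[Z]\in\cS_k$.
\end{proof}

Next, suppose that $h\geq5$. If $d-h$ is even, put $m=h+1$. If $d-h$ is odd, assume that $h$ is even and put $m=h+2$. Let $\eta$ be the bundle over $BV$ which is the sum of the $m-1$ line bundles whose first Stiefel--Whitney classes are the nonzero elements of $A_m$, together with $d+2-m$ trivial line bundles. In both cases $\eta$ has rank $d+1$ and the number of trivial summands is odd.

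\begin{prop}\label{prop:projective}
Let $X$ be a closed $k$-manifold with $w(X)=1$, let $f\colon X\to BV$ be a map, and let $M=P(f^*\eta)$. Then:
\begin{itemize}
\item[(i)] $w_i(M)=0$ for $i>d$;
\item[(ii)] $\Theta[M]=N_m\,f_*[X]$;
\item[(iii)] $M$ is orientable if $m=h+2$.
\end{itemize}
\end{prop}

\begin{proof}
\textit{Part (i):} Let $\pi\colon M\to X$ be the projection. Since $w(X)=1$ we have $w(M)=w(T_\pi)$, and $T_\pi$ has rank $d$.

\textit{Part (ii):} Write $\eta=\eta_0\oplus\cdots\oplus\eta_d$ and put $p_j=w_1(\eta_j)$. The pullback of $T_\pi$ along the section of $\pi$ given by $f^*\eta_j$ is $\bigoplus_{i\neq j}f^*(\eta_i\otimes\eta_j)$. So Lemma~\ref{lem:flag}(i), with $r=1$ and $c=g^\sharp(T_\pi)$, gives
\begin{equation}\label{eq:sum}
\langle g,\Theta[M]\rangle=\sum\big\langle g(p_{j_1}+p_{j_0},\ldots,p_{j_h}+p_{j_0}),f_*[X]\big\rangle,
\end{equation}
where the sum is over sequences $(j_0,\ldots,j_h)$ of distinct indices.

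If a sequence contains the indices of two or more trivial summands, exchanging the first two of these does not change the corresponding term. Such terms therefore cancel in pairs. In the remaining terms $(p_{j_0},\ldots,p_{j_h})$ is a sequence of $h+1$ distinct elements of $A_m$. Each such sequence occurs an odd number of times, because the number of trivial summands is odd. As $m\leq h+2$, each is the image of $(0,t_1,\ldots,t_h)$ under exactly one permutation of $A_m$, and the linear part of that permutation sends $t_i$ to $p_{j_i}+p_{j_0}$. Hence (\ref{eq:sum}) equals $\sum_{\sigma\in\Gamma_m}\langle\sigma^*g,f_*[X]\rangle=\langle g,N_mf_*[X]\rangle$.

\textit{Part (iii):} If $\lambda$ is the tautological line bundle over $M$ then $T_\pi\oplus\R\cong\lambda\otimes\pi^*f^*\eta$, so
\[
w_1(M)=(d+1)\,w_1(\lambda)+\pi^*f^*w_1(\eta).
\]
When $m=h+2$ the integer $d$ is odd and $w_1(\eta)=0$.
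\end{proof}

\section{The Brown--Peterson Homology of the Steinberg Summand}\label{sec:BP}

This section proves two results which will give conflicting bounds on the order of a Hurewicz image. Spectra are localised at $2$ and $h\geq2$. Recall that $BP_*=\Z_{(2)}[v_1,v_2,\ldots]$, where $|v_i|=2^{i+1}-2$. Put $v_0=2$, and let $J$ be the ideal $(v_h,v_{h+1},\ldots)$. Write $\rho$ for the reduction from $BP$-theory to mod $2$ homology or cohomology.

The idempotent $\varepsilon$ splits a summand $M(h)$ off $\Sigma^\infty BV_+$, with $H_*(M(h))=\varepsilon H_*(BV)$ and $BP_*(M(h))=\varepsilon BP_*(BV)$. We use the following results of Mitchell and Priddy \cite{mp} and, for part (iii), Welcher \cite{welcher}.

\begin{thm}\label{thm:MP}
There are connective spectra $L(r)$ of finite type, for $r\geq1$, such that:
\begin{itemize}
\item[(i)] $M(h)\simeq L(h)\vee L(h-1)$;
\item[(ii)] $H^*(L(r))$ has Poincar\'e series $T^{2^{r+1}-2-r}\big/\prod_{i=1}^r(1-T^{2^i-1})$;
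\item[(iii)] $H^*(L(r))$ is free over the exterior algebra $E_r$ on the Milnor primitives $Q_0,\ldots,Q_{r-1}$.\qed
\end{itemize}
\end{thm}

In particular, the Poincar\'e series of $\varepsilon H_*(BV)$ is
\[
p(T)=T^{2^h-1-h}\Big/\prod_{i=1}^h(1-T^{2^i-1}).
\]
Let $\cL$ be the part of $\varepsilon BP_*(BV)$ lying in degrees congruent to $h$ modulo $2$.

\begin{lem}\label{lem:L}
The $BP_*$-module $\cL$ has the following properties:
\begin{itemize}
\item[(i)] multiplication by $v_h$ is injective;
\item[(ii)] the kernel of $\rho\colon\cL\to H_*(BV)$ is $J\cL$, and the image has Poincar\'e series $T^hp(T^2)$;
\item[(iii)] for $0\leq i<h$, each element is annihilated by a power of $v_i$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathfrak A$ be the Steenrod algebra. The truncated Brown--Peterson spectrum $BP\langle r-1\rangle$ has cohomology $\mathfrak A\otimes_{E_r}\F$ by \cite{wilson}. So Theorem~\ref{thm:MP}(iii) implies that the Adams spectral sequence for $BP\langle r-1\rangle_*L(r)$ is concentrated in filtration zero. It identifies this group with $\mathrm{Hom}_{E_r}(H^*L(r),\F)\subseteq H_*L(r)$. Since $|Q_{i-1}|=2^i-1$, the Poincar\'e series of this subspace is
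\begin{equation}\label{eq:series}
T^{2^{r+1}-2-r}\Big/\prod_{i=1}^r(1-T^{2^{i+1}-2}).
\end{equation}
It is therefore concentrated in degrees congruent to $r$ modulo $2$.

For $j\geq r$, consider the cofibration
\[
\Sigma^{|v_j|}BP\langle j\rangle\xrightarrow{v_j}BP\langle j\rangle\longrightarrow BP\langle j-1\rangle .
\]
Suppose that $BP\langle j-1\rangle_*L(r)$ vanishes in degrees congruent to $r+1$. Then $v_j$ is surjective on $BP\langle j\rangle_*L(r)$ in those degrees, so by connectivity this group vanishes there as well. Inductively, we obtain short exact sequences
\[
0\longrightarrow BP\langle j\rangle_*L(r)\xrightarrow{v_j}BP\langle j\rangle_*L(r)\longrightarrow BP\langle j-1\rangle_*L(r)\longrightarrow0
\]
for all $j\geq r$. In particular $v_r$ is injective when $j=r$. If $j>r$ and $v_rw=0$, then by induction on $j$ we have $w=v_jw'$ with $v_rw'=0$, so $w=0$ by induction on degree.

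In any given degree, $BP_*L(r)=BP\langle j\rangle_*L(r)$ for large $j$. Thus $BP_*L(r)$ is concentrated in degrees congruent to $r$, multiplication by $v_r$ is injective on it, and its quotient by $(v_r,v_{r+1},\ldots)$ is $BP\langle r-1\rangle_*L(r)$. Taking $r=h-1$ and $r=h$, Theorem~\ref{thm:MP}(i) shows that $\cL=BP_*L(h)$. Parts (i) and (ii) follow, since (\ref{eq:series}) equals $T^hp(T^2)$ when $r=h$.

For (iii), part (ii) gives $v_i\cL\subseteq J\cL$, so $v_i^sw\in J^s\cL$ for all $w\in\cL$. The module $J^s\cL$ vanishes in degrees below $s|v_h|$, and $|v_i|<|v_h|$. Hence $v_i^sw=0$ for large $s$.
\end{proof}

For $\ell\in H^1(BV)$, let $x_\ell\in BP^2(BV)$ be the Euler class of the complexification of the corresponding real line bundle. Put
\[
\omega=\prod_{\ell\neq0}\ell\qquad\text{and}\qquad\Omega=\prod_{\ell\neq0}x_\ell .
\]
Then $\rho(\Omega)=\omega^2$. Both classes are $G$-invariant, so taking the cap product with either commutes with $\varepsilon$. In particular, $\Omega\cap\cL\subseteq\cL$.

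\begin{lem}\label{lem:generators}
The $BP_*$-module $\cL$ is generated by the classes $\varepsilon(b_1\times\cdots\times b_h)$, where each $b_i\in BP_*(\R P^\infty)$ has odd degree. Moreover, $\Omega\cap\cL=\cL$.
\end{lem}

\begin{proof}
We use Kameko's map \cite{kameko}. Let $\kappa\colon H^{2j+h}(BV)\to H^j(BV)$ send a monomial of the form $t_1\cdots t_h\,q^2$ to $q$, and every other monomial to zero. Then $\kappa(g)^2=\partial_1\cdots\partial_h\,g$. The partial derivatives commute and square to zero, so $G$ acts on their product through the determinant, which is trivial. Thus $\kappa$ is equivariant. Its dual $\kappa^*$ is an equivariant injection, whose image $O\subseteq H_*(BV)$ is spanned by the cross products of $h$ classes of odd degree. It follows that $\varepsilon O$ has Poincar\'e series $T^hp(T^2)$.

Odd dimensional real projective spaces are stably complex, so every class of odd degree in $H_*(\R P^\infty)$ lifts to $BP_*(\R P^\infty)$. Therefore the reductions of the classes in the statement span $\varepsilon O$. Comparing Poincar\'e series, Lemma~\ref{lem:L}(ii) shows that $\rho$ induces an isomorphism $\cL/J\cL\cong\varepsilon O$. Since $J$ lies in positive degrees, the first assertion follows by induction on degree.

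Multiplication by $\omega$ is injective on $H^*(BV)$, so the cap product with $\omega$ is surjective on $H_*(BV)$, and hence on $\varepsilon H_*(BV)$. The identity $\kappa(\omega^2g)=\omega\kappa(g)$ dualises to $\omega^2\cap\kappa^*(b)=\kappa^*(\omega\cap b)$. Thus $\omega^2\cap\varepsilon O=\varepsilon O$, which says that $\cL=\Omega\cap\cL+J\cL$. The second assertion also follows by induction on degree.
\end{proof}

Let $\psi$ be the stable Adams operation $\psi^3$ on $BP$ (see \cite{araki}). It is a map of ring spectra which acts on $BP_{2i}$ as multiplication by $3^i$.

\begin{prop}\label{prop:adams}
The operation $\psi$ acts on the degree $j$ part of $\cL$ as multiplication by $3^{(j+h)/2}$.
\end{prop}

\begin{proof}
The operation $\psi$ is multiplicative and commutes with $\varepsilon$. So by Lemma~\ref{lem:generators} it suffices to show that it acts on $BP_{2s-1}(\R P^\infty)$ as multiplication by $3^s$.

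Consider the cofibration $\R P^\infty\xrightarrow{\iota}\C P^\infty\to Y$, in which $Y$ is the Thom space of the square of the Hopf bundle. The connecting map $\widetilde{BP}_{2s}(Y)\to BP_{2s-1}(\R P^\infty)$ is onto. The self-map of $\C P^\infty$ classifying the cube of the Hopf bundle fixes $\iota$ up to homotopy. It therefore induces a self-map $\mu$ of $Y$ which is compatible with the identity map of $\Sigma\R P^\infty$, and which acts on $\widetilde H_{2i}(Y;\Q)$ as multiplication by $3^i$. Since $Y$ has only even cells, $\widetilde{BP}_*(Y)$ embeds in $BP_*\otimes\widetilde H_*(Y;\Q)$, where $\psi$ acts on the first factor and $\mu_*$ on the second. Hence $\psi\mu_*=3^s$ on $\widetilde{BP}_{2s}(Y)$. Now apply the connecting map.
\end{proof}

The next lemma relates multiplication by $2$ to the class $\Omega$.

\begin{lem}\label{lem:relation}
There are an integer $c\geq1$ and a class $u\in BP^*(BV)$ such that $\Omega^c(2-u\Omega)=0$, and such that $u-v_h$ lies in the ideal generated by $v_0,\ldots,v_{h-1}$ and the classes $x_\ell$.
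\end{lem}

\begin{proof}
Let $[2](X)$ be the $2$-series of the formal group law of $BP$. Dividing the power series $[2](X)/X$ successively by the $2^h-1$ factors $X-x_\ell$ gives
\begin{equation}\label{eq:division}
[2](X)/X=a(X)\prod_{\ell\neq0}(X-x_\ell)+b(X),
\end{equation}
where $b(X)$ is a polynomial of degree less than $2^h-1$. The division may be carried out with the $x_\ell$ regarded as indeterminates, so the coefficients of $a(X)$ and $b(X)$ are power series in the $x_\ell$. Put $u=-a(0)$. Setting $X=0$ in (\ref{eq:division}) shows that $b(0)=2-u\Omega$. Setting every $x_\ell=0$ shows that the constant term of $a(0)$ is the coefficient of $X^{2^h}$ in $[2](X)$. This is congruent to $v_h$ modulo $(v_0,\ldots,v_{h-1})$, so $u$ has the required form.

In $BP^*(BV)$ we have $[2](x_\ell)=0$, so (\ref{eq:division}) gives $x_\ell\,b(x_\ell)=0$. Hence $\Omega\,b(x_\ell)=0$ for all $\ell\neq0$. By Cramer's rule, $\Delta\,\Omega\,b(0)=0$, where $\Delta$ is the Vandermonde determinant of the $x_\ell$. Each factor $x_\ell-x_{\ell'}$ of $\Delta$ is a unit multiple of the formal difference of $x_\ell$ and $x_{\ell'}$, which is $x_{\ell+\ell'}$. So $\Delta$ divides a power of $\Omega$, and $\Omega^cb(0)=0$ for some $c$.
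\end{proof}

\begin{prop}\label{prop:order}
If $w\in\cL$ and $2^ew=0$, then $\Omega^e\cap w=0$.
\end{prop}

\begin{proof}
Regard $BP_*(BV)$ as a module over $BP^*(BV)$ by the cap product. By Lemma~\ref{lem:generators}, $w$ is divisible by $\Omega^c$, so Lemma~\ref{lem:relation} gives $(2-u\Omega)\cap w=0$. Put $w'=\Omega^e\cap w\in\cL$. Then $u^e\cap w'=2^ew=0$.

Each of $v_0,\ldots,v_{h-1}$ acts nilpotently on $w'$ by Lemma~\ref{lem:L}(iii), and each $x_\ell$ does so for degree reasons. Therefore $u-v_h$ acts nilpotently on $w'$. As $u$ does too, so does $v_h$. Lemma~\ref{lem:L}(i) now implies that $w'=0$.
\end{proof}

\section{A Submodule with No Spherical Classes}\label{sec:nonspherical}

We now apply Propositions~\ref{prop:adams} and~\ref{prop:order} to specific homology classes. Let $h\geq2$, let $q_1<\cdots<q_h$ be powers of $2$ with $q_1\geq16$, let $K$ be their sum, and put $k=K-h$. Let $z\in H_k(BV)$ be the class represented by the inclusion of the manifold $B$ in (\ref{eq:B}). Thus $\langle g,z\rangle$ is the coefficient of $t_1^{q_1-1}\cdots t_h^{q_h-1}$ in $g$. Put
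\[
y=\sum_{\sigma\in W}\sigma z .
\]

\begin{lem}\label{lem:deep}
If $0\leq s<q_1$ then $\omega^s\cap y\neq0$.
\end{lem}

\begin{proof}
Put $e_i=q_i-1-2^{i-1}s$. Then $e_1\geq0$, and $e_{i+1}+1\geq2(e_i+1)$ because $q_{i+1}\geq2q_i$. So the $e_i$ are strictly increasing. As $\omega$ is symmetric,
\[
\langle t_1^{e_1}\cdots t_h^{e_h},\omega^s\cap y\rangle=\sum_{\sigma\in\Sigma_h}\big\langle\omega^s\,t_1^{e_{\sigma(1)}}\cdots t_h^{e_{\sigma(h)}},z\big\rangle .
\]
For each $r$, exactly $2^r-1$ factors of $\omega$ involve only $t_1,\ldots,t_r$. Every monomial of $\omega^s$ therefore has degree at least $(2^r-1)s$ in these variables. So the term indexed by $\sigma$ vanishes unless
\[
\sum_{i\leq r}e_{\sigma(i)}\leq\sum_{i\leq r}(q_i-1)-(2^r-1)s=\sum_{i\leq r}e_i\qquad\text{for all }r,
\]
and this forces $\sigma=1$. The term with $\sigma=1$ is the coefficient of $\prod_it_i^{2^{i-1}s}$ in $\omega^s$. This is the leading monomial of $\omega^s$ in the lexicographic order with $t_h>\cdots>t_1$, so the coefficient is $1$.
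\end{proof}

\begin{thm}\label{thm:nonspherical}
The submodule $\F[G]y$ of $H_k(BV)$ is isomorphic to $\St$, and $\F[G]y\cap\cS_k=0$.
\end{thm}

\begin{proof}
\textit{Step 1: identifying the module.} The kernel of $z$, as a linear form on $H^k(BV)$, is the degree $k$ part of the ideal $(t_1^{q_1},\ldots,t_h^{q_h})$. Since the $q_i$ are increasing powers of $2$, this ideal is preserved by $U$. Thus $U$ fixes $z$, and there is a $G$-map $\F[G]\overline U\to H_k(BV)$ sending $\overline U$ to $z$. Its restriction to $\St=\F[G]\varepsilon$ sends $\varepsilon$ to $y$, which is nonzero by Lemma~\ref{lem:deep}. As $\St$ is simple we obtain $\F[G]y\cong\St$. As $\varepsilon$ is idempotent we also obtain $\varepsilon y=y$.

\textit{Step 2: the class $y$ is not spherical.} Suppose that $y$ is the Hurewicz image of $\alpha\in\pi_k^S(BV_+)$. Let $w\in BP_k(BV)$ be the $BP$-Hurewicz image of $\varepsilon\alpha$. Since $k+h=K$ is even, $w$ lies in $\cL$. Further, $\rho(w)=\varepsilon y=y$, and $\psi(w)=w$ because $\psi$ preserves the unit. Proposition~\ref{prop:adams} now gives
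\[
(3^{K/2}-1)\,w=0 .
\]
Write $q_1=2^a$. Then $K/2$ is an odd multiple of $2^{a-1}$, so $3^{K/2}-1$ is an odd multiple of $2^{a+1}$. Hence $2^{a+1}w=0$, and $\Omega^{a+1}\cap w=0$ by Proposition~\ref{prop:order}. Applying $\rho$ gives $\omega^{2a+2}\cap y=0$. But $a\geq4$ implies that $2a+2<2^a=q_1$, so this contradicts Lemma~\ref{lem:deep}.

\textit{Step 3: conclusion.} By Step 2, $\F[G]y\cap\cS_k$ is a proper submodule of $\F[G]y$. By Step 1 the latter is simple, so the intersection is zero.
\end{proof}

\begin{rem}
The bound $q_1\geq16$ is independent of $h$. It is the same bound as in the Hopf invariant one problem, where $\R P^{q-1}$ has trivial Stiefel--Whitney classes for every power $q$ of $2$ but ceases to be parallelisable at $q=16$.
\end{rem}

\section{Proof of the Main Theorem}\label{sec:proof}

Recall the setting. The integer $K$ is a multiple of $16$ with $h$ nonzero binary digits, where $h\in\{5,6\}$ or $h\geq30$. We have $k=K-h$ and $n\geq K$, at least one of $n$ and $h$ is even, and $B$ is the product (\ref{eq:B}). The Main Theorem reads as follows.

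\begin{thm}\label{thm:main}
There is a sum $\xi$ of $n-k+1$ real line bundles over $B$ such that $M=P(\xi)$ satisfies:
\begin{itemize}
\item[(i)] $w_i(M)=0$ for all $i>n-k$;
\item[(ii)] $[M]\notin\cV_{n,k}$;
\item[(iii)] $M$ is orientable if $n$ is odd.
\end{itemize}
Further, if $h\geq30$ then $\dim(\cA_{n,k}/\cV_{n,k})\geq2^{\binom h2-1}/(h+2)!$.
\end{thm}

\begin{proof}
Put $d=n-k$. Then $d-h=n-K$ is non-negative and has the same parity as $n$. So the construction in Section~\ref{sec:theta} applies, with $m=h+1$ if $n$ is even and $m=h+2$ if $n$ is odd. Observe that $w(B)=\prod_i(1+t_i)^{q_i}=1$.

For $\gamma\in G$, let $f_\gamma\colon B\to BV$ be the inclusion followed by $\gamma$, and put $M_\gamma=P(f_\gamma^*\eta)$. By Proposition~\ref{prop:projective}, every $M_\gamma$ satisfies (i) and (iii), and
\[
\Theta[M_\gamma]=N_m\gamma z .
\]
Let $\mathcal P\subseteq\cA_{n,k}$ be the span of the classes $[M_\gamma]$. Since $y\in\F[G]z$, the image $\Theta(\mathcal P)=N_m\F[G]z$ contains the subspace
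\[
D=N_m\F[G]y .
\]
By Theorem~\ref{thm:nonspherical}, $D\cong N_m\St$ and $D\cap\cS_k=0$. By Proposition~\ref{prop:spherical}, $\Theta$ induces a homomorphism
\[
\cA_{n,k}/\cV_{n,k}\longrightarrow H_k(BV)/\cS_k .
\]
The image of $\mathcal P$ under this homomorphism contains an isomorphic copy of $D$. So the classes $[M_\gamma]$ span a subspace of $\cA_{n,k}/\cV_{n,k}$ of dimension at least $\dim N_m\St$. This is positive by Lemma~\ref{lem:norm}, so some $M_\gamma$ satisfies (ii). The same lemma gives the final estimate, as $m\leq h+2$.
\end{proof}

\begin{rem}
The values $7\leq h\leq29$ were excluded only in estimating (\ref{eq:dim}). The proof applies to any $h\geq5$ for which that explicit character sum is positive.
\end{rem}

\section{Applications}\label{sec:applications}

We record three consequences of the Main Theorem: its smallest instances, the frequency with which the conjecture fails, and an obstruction to fibring.

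\subsection{The Smallest Cases}
Taking $K=496$ gives $h=5$ and $k=491$. So for every even $n\geq496$ there is a projective bundle $M^n$ over
\[
\R P^{15}\times\R P^{31}\times\R P^{63}\times\R P^{127}\times\R P^{255}
\]
whose top $491$ Stiefel--Whitney classes vanish, but which is not cobordant to a manifold with $491$ independent vector fields.

Taking $K=1008$ gives $h=6$ and $k=1002$, and there is a counterexample in every dimension $n\geq1008$. For odd $n$ it is orientable, and its Pontryagin numbers, signature and Euler characteristic vanish for dimensional reasons. So adding conditions on these invariants does not repair the conjecture in oriented cobordism.

\subsection{Positive Density}

\begin{thm}
There is a set $\mathcal K$ of positive integers, of natural density $1/16$, such that Stong's conjecture fails for every $k\in\mathcal K$ and every even $n\geq2k$. It may be chosen so that, uniformly in such $n$,
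\[
\dim\big(\cA_{n,k}/\cV_{n,k}\big)\geq k^{(\frac18-o(1))\log_2k}\qquad\text{as $k\to\infty$ in $\mathcal K$.}
\]
\end{thm}

\begin{proof}
Let $h(K)$ be the number of nonzero binary digits of $K$. By the law of large numbers, there is a set of multiples of $16$, of density $1/16$, on which $h(K)\geq30$ and $h(K)=(\frac12+o(1))\log_2K$. Let $\mathcal K$ be its image under $K\mapsto K-h(K)$. Since $K-h(K)$ is the exponent of $2$ in $K!$, this function is strictly increasing on even integers. It is also asymptotic to $K$, so $\mathcal K$ has density $1/16$. If $k=K-h(K)$ then $2k\geq K$, so Theorem~\ref{thm:main} applies to every even $n\geq2k$. The logarithm to base $2$ of the bound given there is
\[
(\tfrac12-o(1))\,h(K)^2=(\tfrac18-o(1))(\log_2k)^2 .\qedhere
\]
\end{proof}

\subsection{Fibring over Tori}
Suppose that a closed $n$-manifold fibres smoothly over a closed stably parallelisable $k$-manifold. Then its tangent bundle is stably isomorphic to the tangent bundle along the fibres, so its cobordism class lies in $\cV_{n,k}$. In particular, membership of $\cA_{n,k}$ is necessary for a class to fibre over $S^k$ or over the torus $T^k$. For spheres this condition is known not to be sufficient in general \cite{kahn}. Theorem~\ref{thm:main} shows that it is not sufficient for tori either, even if the base is allowed to vary.

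\begin{thm}
Let $k$ and $n$ satisfy the Assumptions. Then there is a closed $n$-manifold $M$ with $w_i(M)=0$ for $i>n-k$ which is not cobordant to the total space of a smooth fibre bundle over $T^k$, or over any other closed stably parallelisable manifold of dimension at least $k$.\qed
\end{thm}

\end{document}
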